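\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newcommand{\Si}{\Sigma}
\newcommand{\intS}{\mathring\Sigma}
\newcommand{\oH}{\mathring H^1}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\kap}{\kappa}
\newcommand{\var}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dv}{\,\mathrm{d}v_g}
\newcommand{\morse}{\mathsf{morse}}

\begin{document}

\title{\bf A short proof of the degree formula for the Keller--Segel equation on a surface with boundary}
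\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Ahmedou, Hu and Wang for the Leray--Schauder degree of the Neumann mean field equation on a compact surface with boundary, for every $\rho\notin4\pi\N$. We restrict the exponential integral in the energy to subsets of the surface and show that the Euler characteristics of the resulting low sublevels satisfy a finite difference identity. The formula then follows by cutting the surface into discs and interpolating a polynomial. The only fact about solutions that we use is the a priori bound needed to define the degree. There are no bubble expansions, no finite dimensional reduction and no barycenter spaces.
\end{abstract}

\section{Introduction}

Throughout, $(\Si,g)$ is a compact connected Riemann surface of unit area, with interior $\intS$ and nonempty smooth boundary $\pa\Si$. Given a smooth function $V>0$ on $\Si$ and a number $\rho>0$, we study the problem
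\begin{equation}\label{maineq}\tag{$P_\rho$}
\left\{\begin{aligned}
-\Delta_g u&=\rho\Big(\frac{Ve^u}{\int_\Si Ve^u\dv}-1\Big)&&\text{in }\intS,\\
\pa_{\nu_g}u&=0&&\text{on }\pa\Si,
\end{aligned}\right.
\end{equation}
which describes steady states of the Keller--Segel chemotaxis model.

Let $\oH$ be the Hilbert space of functions in $H^1(\Si)$ with zero mean, with the Dirichlet inner product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The solutions of \eqref{maineq} in $\oH$ are the critical points of
\[
J_\rho(u)=\frac12\|u\|^2-\rho\ln\int_\Si Ve^u\dv .
\]
By Trudinger's inequality, $u\mapsto e^u$ is a smooth compact map from $\oH$ to $L^2(\Si)$. Hence $J_\rho$ is smooth and bounded on bounded sets, and $\nabla J_\rho=I-\rho\cK$ with the compact map
\[
\cK(u)=(-\Delta_g)^{-1}\Big(\frac{Ve^u}{\int_\Si Ve^u\dv}-1\Big).
\]
The following bound is due to J.~Li, L.~Sun and Y.~Yang \cite[Lemma 3.1]{LSY}.

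\begin{thmA}
The solutions in $\oH$ of \eqref{maineq} are uniformly bounded when $\rho$ ranges over a compact subset of $(0,\infty)\setminus4\pi\N$.
\end{thmA}

For $\rho\notin4\pi\N$ one can therefore define the Leray--Schauder degree
\[
d_\rho:=\deg(I-\rho\cK,\cB_R,0),\qquad \cB_R:=\{u\in\oH:\|u\|<R\},\quad R\text{ large}.
\]
On closed surfaces, Y.~Y.~Li \cite{Li} proposed to compute the corresponding degree from its jumps at the resonant values of $\rho$, and C.-C.~Chen and C.-S.~Lin \cite{CL1,CL2} did so. M.~Ahmedou, Z.~Hu and H.~Wang extended that method to \eqref{maineq} and obtained the following result \cite[Theorem 1.1]{AHW}, of which we give a new proof.

\begin{thm}\label{thm:main}
Suppose that $4\pi(m-1)<\rho<4\pi m$ for some $m\in\N$, and put $\ell=\lfloor\frac{m-1}2\rfloor$. Then
\[
d_\rho=\frac1{\ell!}\prod_{i=1}^{\ell}\big(i-\chi(\Si)\big).
\]
In particular, $d_\rho=1$ for $m=1,2$.
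\end{thm}

The proof in \cite{AHW} rests on sharp estimates for interior and boundary bubbles and on a reduction to Kirchhoff--Routh functions. Z.~Hu, H.~Wang and L.~Zhang \cite[Corollary 1.6]{HWZ} recover the formula from their degree theory for Toda systems, which localizes the degree jumps to discs and half-discs by blow-up analysis.

A different route, and the one closest to ours, is due to A.~Malchiodi \cite{Mal}. On a closed surface he expressed the degree through the Euler characteristic of a low sublevel of the energy, and identified that sublevel up to homotopy with a space of formal barycenters. For the Neumann problem one needs boundary-weighted barycenters. Their topology is computed in \cite{AKN,AK}, they are compared with low sublevels in \cite{Bat}, and a homotopy equivalence at resonance is proved in \cite{AHWZ}. This route calls for multi-bubble test functions, a projection onto a stratified space, homotopies for both compositions, and the Euler characteristic of that space.

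We keep Malchiodi's first step, but we never determine the homotopy type of the low sublevel. To a compact set $A\subset\Si$ we attach the functional
\begin{equation}\label{def:JA}
J_A(u):=\frac12\|u\|^2-\rho\ln\int_Ae^u\dv,
\end{equation}
and we let $\fd(A)$ be one minus the Euler characteristic of its low sublevels, in a limiting sense. Then $d_\rho=\fd(\Si)$, and $\fd$ has two elementary properties.
\begin{itemize}
\item It vanishes on a nonempty union of sufficiently few disjoint discs. This is proved by a dilation.
\item Its alternating sum over all ways of removing some of $m$ disjoint strips is zero. This is inclusion--exclusion, because the low sublevels of the $m$ strips have no common point.
\end{itemize}
These two properties determine $\fd(\Si)$.

Several ingredients are borrowed. The duality between $J_A$ and a free energy is classical \cite{CLMP,CaLo}, and Lemma \ref{lem:disjoint} is a form of the improved Moser--Trudinger inequality of W.~Chen and C.~Li \cite{ChLi}. Proposition \ref{prop:PH} is the Poincar\'e--Hopf formula of \cite{Mal}, see also \cite{AP}. We prove it by recasting the idea of M.~Lucia's deformation lemma \cite{Luc} as a change of metric, in the spirit of \cite{Cer}. The removal of parallel strips imitates the handle induction for polynomial functors in M.~Weiss's manifold calculus \cite{Wei}. What appears to be new is the difference identity for $\fd$ and its use to compute the degree.

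Section \ref{sec:2} contains the two estimates for the functionals $J_A$. In Section \ref{sec:3} we define $\fd$ and compute $\fd(\Si)$. In Section \ref{sec:4} we show that $d_\rho=\fd(\Si)$ and prove Theorem \ref{thm:main}. The appendix recalls why the Green's function has the form we use.

\section*{Notation}
\begin{itemize}
\item $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The numbers $\rho$ and $m$ are fixed as in Theorem \ref{thm:main}.
\item Integrals are taken with respect to $\mathrm{d}v_g$, and $d_g$ is the distance on $\Si$.
\item The sets $A,A_i,B,U\subset\Si$ are compact. They have positive area, except that $B$ and $U$ may be empty.
\item $\kap(A)=8\pi$ if $A\subset\intS$, and $\kap(A)=4\pi$ if $A$ meets $\pa\Si$.
\item $X_L(A)=\{u\in\oH:J_A(u)<-L\}$ for $L\in\R$, and $X_L(\emptyset)=\emptyset$. These sets are open.
\item Constants $C$ may depend on $\Si$, $g$, $\rho$ and the subsets under discussion, but on nothing else.
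\item $\binom xi=x(x-1)\cdots(x-i+1)/i!$ is regarded as a polynomial in $x$.
\end{itemize}

\section{Sublevels of the localized functionals}\label{sec:2}

\subsection{The Green's function and the free energy}

Define the compact operator $\cG:L^2(\Si)\to\oH$ by $\la\cG\mu,v\ra=\int_\Si\mu v$ for all $v\in\oH$. Its kernel is the Neumann Green's function $G$. By reflection (see Appendix \ref{app}),
\begin{equation}\label{eq:green}
G(x,y)=\frac1{2\pi}\ln\frac1{d_g(x,y)}+\frac1{2\pi}\ln\frac1{d^*(x,y)}+O(1)
\end{equation}
uniformly for $x\ne y$, where $d^*(x,y):=d_g(x,y)+d_g(x,\pa\Si)+d_g(y,\pa\Si)$. In particular, $G$ is bounded on the product of two disjoint compact sets, and
\begin{equation}\label{eq:greenA}
G(x,y)\le\frac4{\kap(A)}\ln\frac1{d_g(x,y)}+C\qquad\text{for }x,y\in A.
\end{equation}

Let $\cP(A)$ be the convex set of probability densities $\mu\in L^2(\Si)$ that vanish outside $A$. The entropy, the energy and the free energy of a density are
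\[
S(\mu)=\int_\Si\mu\ln\mu,\qquad E(\mu)=\|\cG\mu\|^2=\iint G(x,y)\mu(x)\mu(y),\qquad F=\rho S-\frac{\rho^2}2E .
\]
For $u\in\oH$ and $\mu\in\cP(A)$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
\int_\Si u\mu-S(\mu)\le\ln\int_Ae^u,\qquad\text{with equality for }\mu=\mu_{A,u}:=\frac{\mathbf 1_Ae^u}{\int_Ae^u}.
\end{equation}
After completing the square, this reads
\begin{equation}\label{eq:dual}
J_A(u)\le\frac12\|u-\rho\cG\mu\|^2+F(\mu),\qquad\text{with equality for }\mu=\mu_{A,u}.
\end{equation}

\subsection{Many disjoint sets}

\begin{lem}\label{lem:disjoint}
Let $A_1,\ldots,A_n$ be pairwise disjoint, with $\sum_i\kap(A_i)>\rho$. Then $\bigcap_iX_L(A_i)=\emptyset$ for all large $L$.
\end{lem}

\begin{proof}
Write $\rho=\sum_i\rho_i$ with $0<\rho_i<\kap(A_i)$. Given $u\in\oH$, put $\mu_i=\mu_{A_i,u}$ and $\nu=\sum_i\rho_i\mu_i$. By the equality in \eqref{eq:gibbs}, and since $G$ is bounded on $A_i\times A_j$ for $i\neq j$,
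\begin{align*}
\sum_i\frac{\rho_i}\rho J_{A_i}(u)&=\frac12\|u\|^2-\la u,\cG\nu\ra+\sum_i\rho_iS(\mu_i)\\
&\ge-\frac12E(\nu)+\sum_i\rho_iS(\mu_i)\ \ge\ \sum_i\rho_i\Big(S(\mu_i)-\frac{\rho_i}2E(\mu_i)\Big)-C .
\end{align*}
Now apply \eqref{eq:gibbs} to the function $\frac{\rho_i}2\cG\mu_i$, and then Jensen's inequality for the density $\mu_i$:
\[
\frac{\rho_i}2E(\mu_i)-S(\mu_i)\le\ln\int_{A_i}e^{\frac{\rho_i}2\cG\mu_i}\le\ln\sup_{y\in A_i}\int_{A_i}e^{\frac{\rho_i}2G(x,y)}\dv(x)\le C .
\]
The last bound follows from \eqref{eq:greenA}, because $2\rho_i/\kap(A_i)<2$. Hence $\max_iJ_{A_i}\ge-C$ on $\oH$.
\end{proof}

\subsection{Few disjoint discs}

Using normal geodesics, identify a collar of $\pa\Si$ with $\pa\Si\times[0,r_0]$, so that the second coordinate is the distance to $\pa\Si$. A \emph{boundary cell} is a rectangle $I\times[0,r]$, where $I\subset\pa\Si$ is a closed arc and $0<r\le r_0$. An \emph{interior cell} is a closed topological disc in $\intS$ whose boundary is piecewise smooth and has no cusps. Every cell has a bi-Lipschitz parametrization $\psi$ by the square $[0,1]^2$. For a boundary cell we take the product parametrization, so that $d_g(\psi(z),\pa\Si)=rz_2$.

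\begin{lem}\label{lem:few}
Let $U$ be the union of pairwise disjoint cells $D_1,\ldots,D_n$, where $n\ge1$ and $\kap_0:=\sum_i\kap(D_i)<\rho$. Then every $X_L(U)$ is nonempty. Moreover, there is $C_0\geq 0$ such that, for all $L$, every compact subset of $X_{L+C_0}(U)$ can be contracted to a point in $X_L(U)$.
\end{lem}

\begin{proof}
\textbf{Step 1: Shrinking the cells lowers the free energy.}
Let $\psi_i$ parametrize $D_i$. For $0<t\le1$, define $\sigma_t:U\to U$ by $\sigma_t(\psi_i(z))=\psi_i(tz)$, and let $\mu^t\in\cP(U)$ be the push-forward of $\mu\in\cP(U)$ by $\sigma_t$. The Jacobian of $\sigma_t$ is at least $t^2/C$, so
\[
\|\mu^t\|_{L^2}\le Ct^{-1}\|\mu\|_{L^2},\qquad S(\mu^t)\le S(\mu)+2\ln\frac1t+C .
\]
Testing against continuous functions, we see from the first bound that $(t,\mu)\mapsto\mu^t$ is continuous into $L^2$ with its weak topology. As $\cG$ is compact, $(t,\mu)\mapsto\cG\mu^t$ is continuous into $\oH$.

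For $x,y\in D_i$ we have $d_g(\sigma_tx,\sigma_ty)\le Ct\,d_g(x,y)$. On a boundary cell the same inequality holds for $d^*$, while on an interior cell $\ln d^*$ is bounded. By \eqref{eq:green},
\[
G(\sigma_tx,\sigma_ty)\ge G(x,y)+\frac4{\kap(D_i)}\ln\frac1t-C\qquad\text{for }x,y\in D_i .
\]
If $x$ and $y$ lie in different cells, both values of $G$ are bounded. The masses $a_i=\int_{D_i}\mu$ satisfy $\sum_ia_i^2/\kap(D_i)\ge1/\kap_0$ by the Cauchy--Schwarz inequality. Thus $E(\mu^t)\ge E(\mu)+\frac4{\kap_0}\ln\frac1t-C$. Together with \eqref{eq:dual}, this gives a constant $C_0\geq 0$ such that
\begin{equation}\label{eq:dilate}
J_U(\rho\cG\mu^t)\le F(\mu^t)\le F(\mu)-\theta\ln\frac1t+C_0,\qquad\theta:=2\rho\Big(\frac\rho{\kap_0}-1\Big)>0 .
\end{equation}
Letting $t\to0$ shows that $X_L(U)\ne\emptyset$.

\textbf{Step 2: The contraction.}
Let $K\subset X_{L+C_0}(U)$ be compact. Write $\mu_u=\mu_{U,u}$ and fix $\bar\mu\in\cP(U)$. Since $F(\mu)\le\rho\|\mu\|_{L^2}^2$, the free energy is bounded above on the densities $\mu_{u,s}=(1-s)\mu_u+s\bar\mu$, where $u\in K$ and $s\in[0,1]$. By \eqref{eq:dilate}, there is $\tau\in(0,1)$ such that $\rho\cG\mu_{u,s}^\tau\in X_L(U)$ for all these $u$ and $s$. Move each $u\in K$ along the three consecutive paths
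\[
(1-s)u+s\rho\cG\mu_u\quad(s:0\to1),\qquad \rho\cG\mu_u^t\quad(t:1\to\tau),\qquad\rho\cG\mu_{u,s}^\tau\quad(s:0\to1).
\]
On the first path, \eqref{eq:dual} gives $J_U\le\frac12(1-s)^2\|u-\rho\cG\mu_u\|^2+F(\mu_u)\le J_U(u)$. On the second, \eqref{eq:dilate} and \eqref{eq:dual} give $J_U\le F(\mu_u)+C_0\le J_U(u)+C_0<-L$. The third lies in $X_L(U)$ by the choice of $\tau$. The paths depend continuously on $u$ and end at the same point $\rho\cG\bar\mu^\tau$.
\end{proof}

\section{Euler characteristic of the low sublevels}\label{sec:3}

\subsection{A finite difference identity}

To make additive constants irrelevant, we pass to the limit in $L$. For a family $W=(W_L)_{L\in\R}$ of subsets of $\oH$ that decreases with $L$, set
\[
H^*(W):=\varinjlim_{L\to+\infty}H^*(W_L;\Q),
\]
the direct limit of singular cohomology under restriction. We call $W$ \emph{finite} if $H^*(W)$ has finite total dimension, and then write $\chi(W)$ for its Euler characteristic. Two families are \emph{equivalent} if $W_{L+c}\subset W'_L\subset W_{L-c}$ for some $c$ and all large $L$. Equivalent families have the same cohomology.

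Unions and intersections of families are taken termwise. Direct limits are exact, so two families $W,W'$ of open sets have a Mayer--Vietoris sequence. Hence, if $W$ and $W'$ are finite, then $W\cup W'$ is finite if and only if $W\cap W'$ is, and in that case
\begin{equation}\label{eq:MV}
\chi(W\cap W')=\chi(W)+\chi(W')-\chi(W\cup W').
\end{equation}

\begin{lem}\label{lem:IE}
Let $Y_1,\ldots,Y_n$ be families of open sets, and put $Y_T=\bigcup_{i\in T}Y_i$. Assume that $Y_T$ is finite whenever $\emptyset\ne T\subsetneq[n]$. Then $Y_{[n]}$ is finite if and only if $\bigcap_iY_i$ is, and in that case
\[
\chi\Big(\bigcap_iY_i\Big)=\sum_{\emptyset\ne T\subset[n]}(-1)^{|T|-1}\chi(Y_T).
\]
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\geq2$, the families $Y_n$ and $Z=\bigcap_{i<n}Y_i$ are finite, the latter by induction. So $Z\cap Y_n$ is finite if and only if $Z\cup Y_n=\bigcap_{i<n}(Y_i\cup Y_n)$ is. By induction again, this holds if and only if $Y_{[n]}$ is finite. Inserting the inductive formulas for $\chi(Z)$ and $\chi(Z\cup Y_n)$ into \eqref{eq:MV} gives the identity.
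\end{proof}

Write $X(U)=(X_L(U))_{L\in\R}$. Whenever this family is finite, we define
\[
\fd(U):=1-\chi(X(U)).
\]
For instance, $\fd(\emptyset)=1$. Every formula for $\fd(U)$ below includes the assertion that $\fd(U)$ is defined.

\begin{prop}\label{prop:diff}
Let $A_1,\ldots,A_n$ be pairwise disjoint, with $\sum_i\kap(A_i)>\rho$. Given $B$, put $U_T=B\cup\bigcup_{i\in T}A_i$ for $T\subset[n]$. If $\fd(U_T)$ is defined for every $T\ne[n]$, then so is $\fd(U_{[n]})$, and
\begin{equation}\label{eq:diff}
\sum_{T\subset[n]}(-1)^{|T|}\,\fd(U_T)=0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{def:JA}, any two sets $A,A'$ satisfy
\[
\min(J_A,J_{A'})-\rho\ln2\le J_{A\cup A'}\le\min(J_A,J_{A'}),
\]
so $X(A\cup A')$ is equivalent to $X(A)\cup X(A')$. Take $Y_i=X(B)\cup X(A_i)$. Then $Y_T$ is equivalent to $X(U_T)$ for $T\neq\emptyset$. By Lemma \ref{lem:disjoint}, $\bigcap_iY_i=X(B)\cup\bigcap_iX(A_i)$ is equivalent to $X(B)=X(U_\emptyset)$. Now apply Lemma \ref{lem:IE} and use $\sum_T(-1)^{|T|}=0$.
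\end{proof}

We shall compare \eqref{eq:diff} with the elementary identity
\begin{equation}\label{eq:poly}
\sum_{s=0}^n(-1)^s\binom nsf(s)=0\qquad\text{for every polynomial $f$ of degree less than $n$.}
\end{equation}

\subsection{Cutting the surface into cells}

Consider the following polynomial, whose total degree is less than $m$:
\[
P(x,y):=\sum_{\substack{i,j\ge0\\2i+j<m}}(-1)^{i+j}\binom xi\binom yj .
\]

\begin{lem}\label{lem:cells}
If $U$ is a disjoint union of $p$ interior cells and $q$ boundary cells, then $\fd(U)=P(p,q)$.
\end{lem}

\begin{proof}
We use induction on $p+q$. For $p=q=0$ both sides equal $1$, so let $p+q\ge1$.

\textbf{Case I.} $2p+q<m$. Then $8\pi p+4\pi q<\rho$. By Lemma \ref{lem:few}, the inclusions $X_{L+C_0}(U)\subset X_L(U)$ of nonempty sets induce zero on reduced homology, and hence on reduced rational cohomology. So $X(U)$ has the cohomology of a point, and $\fd(U)=0$. On the other hand, $P(p,q)=(1-1)^{p+q}=0$.

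\textbf{Case II.} $2p+q\ge m$. Then $8\pi p+4\pi q>\rho$, so \eqref{eq:diff} holds with $B=\emptyset$ and with the cells as the sets $A_i$. Each term of $P$ has $i<p$ or $j<q$, so \eqref{eq:poly} gives the matching relation
\[
\sum_{a=0}^p\sum_{b=0}^q(-1)^{a+b}\binom pa\binom qbP(a,b)=0 .
\]
Subtracting the two relations and using the induction hypothesis leaves $\fd(U)=P(p,q)$.
\end{proof}

Let $U\subset\Si$ be a smooth compact subsurface. Let $\gamma\subset U$ be a nonempty finite disjoint union of properly embedded smooth arcs or circles, with a product neighborhood $\gamma\times[0,2m+1]$ in $U$. An \emph{$s$-cut} of $U$ along $\gamma$ is a set obtained by removing from $U$ exactly $s$ of the $m$ parallel strips $\gamma\times(2i-1,2i)$, $i\in[m]$.

\begin{lem}\label{lem:cut}
Let $f$ be a polynomial of degree less than $m$. If $\fd(U')=f(s)$ for every $s\in[m]$ and every $s$-cut $U'$ of $U$ along $\gamma$, then $\fd(U)=f(0)$.
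\end{lem}

\begin{proof}
Let $B$ be the $m$-cut and $A_i=\gamma\times[2i-1,2i]$. Since $\sum_i\kap(A_i)\ge4\pi m>\rho$, Proposition \ref{prop:diff} and \eqref{eq:poly} give $\fd(U)=-\sum_{s=1}^m(-1)^s\binom msf(s)=f(0)$.
\end{proof}

\begin{prop}\label{prop:euler}
We have $\fd(\Si)=P(\chi(\Si),0)$.
\end{prop}

\begin{proof}
Let $\mathrm b$ be the number of components of $\pa\Si$.

\textbf{Step 1: Cutting along arcs.}
Let $U$ be the disjoint union of a collar $\pa\Si\times[0,r]$ and a smooth compact subsurface $M\subset\intS$. We claim that $\fd(U)=P(\chi(M),0)$.

Each component of $M$ has nonempty boundary, so it is a disc with bands attached. If there are $k$ bands in total, then $M$ has $\chi(M)+k$ components. Let $\gamma$ consist of one arc across each band and one normal segment across each of the $\mathrm b$ annuli of the collar. For the normal segments we use product neighborhoods of the form $I\times[0,r]$.

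For $s\ge1$, an $s$-cut leaves one disc for each component of $M$, a further $s-1$ rectangles in each band, and $s$ boundary cells in each annulus of the collar. By Lemma \ref{lem:cells}, the value of $\fd$ on an $s$-cut is
\[
f(s)=P\big(\chi(M)+ks,\ \mathrm bs\big).
\]
This is a polynomial of degree less than $m$, so the claim follows from Lemma \ref{lem:cut}.

\textbf{Step 2: Cutting along circles.}
Take $U=\Si$ and $\gamma=\pa\Si\times\{r_0/2\}$, with the product neighborhood $\pa\Si\times[r_0/4,3r_0/4]$. For $s\ge1$, an $s$-cut is the disjoint union of a collar and a surface $M\subset\intS$, which consists of a copy of $\Si$ and $(s-1)\mathrm b$ annuli. Thus $\chi(M)=\chi(\Si)$. By Step 1, Lemma \ref{lem:cut} applies with the constant polynomial $f=P(\chi(\Si),0)$.
\end{proof}

\section{Topological degree formula}\label{sec:4}

It remains to relate $\fd(\Si)$ to the degree. We use the basic theorem of Morse theory on Hilbert manifolds \cite{Pal}, see also \cite[Chapter I]{Cha}, in the following form.
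\begin{itemize}
\item[(M)] Let $f$ be a smooth function on a complete Riemannian Hilbert manifold. Assume that $f$ satisfies the Palais--Smale condition and has finitely many critical points, all nondegenerate and of finite Morse index. If $a<b$ are regular values, then $\{f\le b\}$ is obtained from $\{f\le a\}$, up to homotopy, by attaching one $j$-dimensional cell for each critical point of index $j$ in $\{a<f<b\}$.
\end{itemize}
We obtain the Palais--Smale condition from Theorem A, by shrinking the metric of $\oH$ along large spheres.

\begin{prop}\label{prop:PH}
We have $d_\rho=\fd(\Si)$.
\end{prop}

\begin{proof}
Write $J=J_\rho$.

\textbf{Step 1: A complete metric.}
For $s<1$, the equation $\nabla J(u)=su$ is problem $(P_{\rho/(1-s)})$. By Theorem A, there are $\delta\in(0,1)$ and $R\ge1$ such that it has no solution with $|s|\le\delta$ and $\|u\|\ge R$. Since $\cK$ is compact, it follows that
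\[
c(r):=\inf\big\{\|\nabla J(u)-su\|:\ |s|\le\delta,\ R\le\|u\|\le r\big\}>0\qquad\text{for every }r\ge R .
\]
The function $c$ is nonincreasing. We may therefore choose a smooth function $\var:[0,\infty)\to(0,1]$ that equals $1$ near $0$ and satisfies $\var\le c$ on $[R,\infty)$. Define a Riemannian metric on $\oH$ by
\[
|v|_u^2:=\|v^\parallel\|^2+\var(\|u\|)^2\|v^\perp\|^2,
\]
where $v^\parallel$ and $v^\perp$ are the components of $v$ parallel and orthogonal to $u$. Near $u=0$ this is the flat metric. It is complete, because $u\mapsto\|u\|$ is $1$-Lipschitz for it and because it is uniformly equivalent to the flat metric on bounded sets.

For $\|u\|\ge R$, write $\nabla J(u)=su+w$ with $w\perp u$. Either $|s|>\delta$, or $\|w\|\ge c(\|u\|)\ge\var(\|u\|)$. In both cases the dual norm of the differential of $J$ satisfies
\begin{equation}\label{eq:PS}
|J'(u)|_u^2=s^2\|u\|^2+\var(\|u\|)^{-2}\|w\|^2\ge\delta^2 .
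\end{equation}

\textbf{Step 2: A Morse perturbation.}
The map $\nabla J$ is smooth and Fredholm of index zero. By the Sard--Smale theorem \cite{Sma}, it has arbitrarily small regular values $h$. Fix a smooth function $\beta$ that equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$, and set
\[
\tilde J(u):=J(u)-\beta(\|u\|)\la h,u\ra .
\]
By \eqref{eq:PS}, we can take $h$ so small that $|\tilde J'(u)|_u\ge\delta/2$ outside $\cB_R$ and $\|h\|<c(R)$. In $\cB_R$ the flat gradient of $\tilde J$ is $I-\rho\cK-h$, with $\cK$ compact. Hence $\tilde J$ satisfies the Palais--Smale condition for the new metric. Its critical points are the solutions of $\nabla J(u)=h$ in $\cB_R$. They are nondegenerate and finite in number, and their Morse indices $\morse(\tilde J,u)$ are finite. The Leray--Schauder index formula gives
\begin{equation}\label{eq:LS}
d_\rho=\deg(\nabla J,\cB_R,h)=\sum_{\tilde J'(u)=0}(-1)^{\morse(\tilde J,u)} .
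\end{equation}

\textbf{Step 3: Counting.}
Let $L>\sup_{\cB_{R+1}}(|J|+|\tilde J|)$. All critical values of $\tilde J$ lie in $(-L,L)$, and $\{\tilde J\le-L\}=\{J\le-L\}$. By (M), for every $L'>L$ the inclusions
\[
\{J\le-L'\}\subset\{J\le-L\}\qquad\text{and}\qquad\{\tilde J\le L\}\subset\{\tilde J\le L'\}
\]
are homotopy equivalences. Since $|J-J_\Si|\le\rho\|\ln V\|_{L^\infty}$, the family of sets $\{J\le-L\}$ is equivalent to $X(\Si)$. The first inclusions thus give $H^*(X(\Si))=H^*(\{J\le-L\};\Q)$. Every compact subset of $\oH$ lies in some $\{\tilde J\le L'\}$, so the second inclusions show that $\{\tilde J\le L\}$ has the homology of $\oH$, which is that of a point. Applying (M) between the levels $-L$ and $L$, we obtain from \eqref{eq:LS}
\[
d_\rho=\chi(\{\tilde J\le L\})-\chi(\{J\le-L\})=1-\chi(X(\Si))=\fd(\Si).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
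The condition $2i<m$ means $i\le\ell$. By Propositions \ref{prop:PH} and \ref{prop:euler}, $d_\rho$ is therefore the value at $x=\chi(\Si)$ of
\[
P(x,0)=\sum_{i=0}^\ell(-1)^i\binom xi .
\]
This polynomial has degree $\ell$, equals $1$ at $x=0$, and vanishes at $x=1,\ldots,\ell$. Hence it equals $\frac1{\ell!}\prod_{i=1}^\ell(i-x)$.
\end{proof}

\appendix
\section{The estimate for the Green's function}\label{app}

We recall the standard proof of \eqref{eq:green}. Let $\hat\Si$ be the Schottky double of $\Si$, a closed Riemann surface with a reflection $y\mapsto y^*$ that fixes $\pa\Si$. Choose a smooth conformal metric $\hat g$ on $\hat\Si$ that is invariant under the reflection. Its distance $\hat d$ and its Green's function $\hat G$ satisfy $\hat G=\frac1{2\pi}\ln(1/\hat d)+O(1)$, and
\[
N(x,y)=\hat G(x,y)+\hat G(x,y^*)
\]
is the Neumann Green's function of $(\Si,\hat g)$. The Dirichlet integral is conformally invariant, so $G$ and $N$ differ only in their normalization:
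\[
G(x,y)=N(x,y)-a(x)-a(y)+\int_\Si a\dv,\qquad a(x):=\int_\Si N(x,y)\dv(y).
\]
The function $a$ is bounded. Finally, for $x,y\in\Si$ the distance $\hat d(x,y)$ is comparable to $d_g(x,y)$, and
\[
\hat d(x,y^*)=\min_{z\in\pa\Si}\big(\hat d(x,z)+\hat d(z,y)\big)
\]
is comparable to $d^*(x,y)$ by the triangle inequality. This proves \eqref{eq:green}.

\end{document}
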